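# Spatial point process intensity estimation from covariates observed only at the points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spatial point process with log-intensity $\beta+\theta^\top z(u)$, where the covariate function $z$ is unknown and is measured only at the points of the process. We show that $\theta$ can be estimated at the parametric rate without background locations, derivatives of $z$ or a model for $z$. The estimator is consistent and asymptotically normal under an unknown pair correlation function and measurement errors of unknown distribution. For Poisson processes with bounded covariates, we determine the exact local asymptotic minimax risk and construct an estimator attaining it, with no smoothness or mixing assumption on $z$. As the intensity grows, its efficiency relative to maximum likelihood with completely known $z$ tends to one.

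## 1. Introduction

Relating a point pattern to spatial covariates is a basic task in ecology, forestry and epidemiology. The standard model for the intensity of a point process $X$ on $\mathbb R^d$ is

$$\rho(u)=\exp(\beta+\theta^\top z(u)),\qquad \beta\in\mathbb R,\ \theta\in\mathbb R^p. \tag{1.1}$$

It is usually fitted by composite likelihood (Waagepetersen [19]) or quasi-likelihood (Guan, Jalilian and Waagepetersen [10]). Both integrate $\rho$ over the observation window, so they need $z$ at places where no point occurred. Rathbun, Shiffman and Gwaltney [15] and Waagepetersen [20] reduce this need to a sample of additional locations. Coeurjolly and Møller [6] remove the integral altogether. Their variational estimator uses first and, in general, second derivatives of $z$ at the points of $X$. They emphasize its relevance when covariates are measured only near the points, and they identify loss of efficiency as its possible drawback.

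The present paper treats the case where nothing but the values $z(u)$, $u\in X$, is recorded, as when soil is sampled under each tree. This is also the preferential sampling problem of Diggle, Menezes and Su [8], where $\theta$ describes how the choice of sites depends on the field being measured. Their likelihood method and the moment methods of Lu, Xu, Yang and Guan [14] assume that the field is Gaussian.

Without a model for $z$, the recorded values alone cannot determine $\theta$, because they follow an unknown distribution tilted by $e^{\theta^\top z}$. We show that their spatial arrangement supplies what is missing.

- **Estimation.** For second order intensity-reweighted stationary processes, $\theta$ is estimable at the parametric rate. The clustering and the measurement errors need not be modelled (Theorem 3.2).
- **Optimality.** For Poisson processes there is an exact information bound, and a single estimator attains it for all limit distributions of the covariate (Theorem 4.2).
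- **Cost of the missing covariates.** This information tends, in relative terms, to the Fisher information with known $z$ as the intensity grows (Proposition 4.1).

Several ingredients have a history. Reciprocal intensity weights go back to Stoyan and Grabarnik [17] and define the inhomogeneous $K$-function of Baddeley, Møller and Waagepetersen [1]. They have been used to avoid integrals in estimation by Coeurjolly, Dereudre, Drouilhet and Lavancier [5], Kresin and Schoenberg [12], and D'Angelo and Adelfio [4]. Schlather, Ribeiro and Diggle [16] use close pairs to detect dependence between marks and locations. Neighbouring points play for us the role of shadow variables in missing data theory, and the finite model in our lower bound is a self-censoring model in the sense of Li, Miao, Shpitser and Tchetgen Tchetgen [13]. Deriving an efficiency bound from finite approximations is an idea of Chamberlain [3]. To our knowledge, neither the parametric rate nor the information bound was known for the present problem.

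There are limitations. Unlike the variational estimator, ours needs a second order assumption. The optimality theory covers only Poisson processes with bounded, error-free covariates. The efficient estimator uses a slowly growing number of equations, and we do not study its finite-sample behaviour.

Section 2 fixes the setting. Section 3 treats general processes and Section 4 treats efficiency. Appendix A contains the proofs, and Appendix B gives two examples.

## 2. Preliminaries

Let $d\ge1$ and $W_n=nW_1$, where $W_1\subset\mathbb R^d$ is convex and compact with the origin $o$ in its interior. Write $b(u,r)$ for a closed ball, $W_{\ominus r}=\{u:b(u,r)\subset W\}$, and $\langle f\rangle_B=|B|^{-1}\int_Bf$. Matrices are ordered as quadratic forms, and $d_{BL}$ is the bounded Lipschitz distance between laws. The positive constants $c,C$ may change from line to line.

The process $X$ is simple and has intensity (1.1). Its product densities are defined by Campbell's formula

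$$\mathrm E\sum^{\ne}_{u_1,\dots,u_k\in X}f(u_1,\dots,u_k)=\int f\rho^{(k)}. \tag{2.1}$$

We assume second order intensity-reweighted stationarity [1], that is,

$$\rho^{(2)}(u,v)=\rho(u)\rho(v)g(v-u), \tag{2.2}$$

and we put $K(r)=\int_{\|h\|\le r}g(h)\,dh$. The data are

$$(u,y(u)),\quad u\in X\cap W_n,\qquad y(u)=z(u)+e(u).$$

The errors $e(u)$ are i.i.d. and independent of $X$, with $\Lambda(\tau)=\mathrm E\exp(-\tau^\top e)$. The functions $z$, $g$ and $\Lambda$ are unknown. If $z$ is random, we condition on it.

Let $\alpha_{j,\infty}(m)$ be the supremum of $|P(E\cap F)-P(E)P(F)|$ over events determined by $X\cap B$ and $X\cap B'$, respectively, where $|B|\le j$ and $B,B'$ are at distance at least $m$. A *loss* is a bounded continuous function $\ell\ge0$ with convex symmetric sublevel sets.

We use three standard results.

**(R1)** If $\alpha$ is the strong mixing coefficient between $Z$ and $Z'$, then $|\mathrm{Cov}(Z,Z')|\le8\alpha^{1-2/q}\|Z\|_q\|Z'\|_q$ for $q>2$ (Doukhan [9]).

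**(R2)** Consider a centred triangular array indexed by finite sets $\mathcal I_n\subset\mathbb Z^d$, with $|\mathcal I_n|\to\infty$ and bounded $q$th moments. Suppose that the mixing coefficient between any two of its variables and all those at distance at least $m$ from them is at most $Cm^{-\nu}$, where $\nu(1-2/q)>d$. If the variance of the sum is at least $c|\mathcal I_n|$, the standardized sum is asymptotically normal (Bolthausen [2], Jenish and Prucha [11]). By subsequences and the Cramér–Wold device, it follows for vectors, and without the variance condition, that $|\mathcal I_n|^{-1/2}$ times the sum is within $o(1)$ in $d_{BL}$ of the normal law with the same covariance.

**(R3)** If experiments indexed by $t$ are locally asymptotically normal at $0$ with rate $a_n$ and information $I>0$, then all estimators $t_n^*$ satisfy
$$\sup_{F\text{ finite}}\liminf_n\max_{s\in F}\mathrm E_{s/a_n}\ell(a_nt_n^*-s)\ge \mathrm E\,\ell(\mathcal N(0,I^{-1})).$$
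The right side increases with $I^{-1}$, by Anderson's lemma. Local asymptotic normality holds for i.i.d. samples from a family differentiable in quadratic mean. Such differentiability passes to functions of the data, with the score replaced by its conditional expectation (van der Vaart [18], Chapters 7, 8 and 25).

## 3. The neighbour estimator

Section 3.1 gives an identity for the weighted number of neighbours of a point. Section 3.2 turns it into an estimator, and Section 3.3 gives its asymptotic properties.

### 3.1. Basic identities

For $u\in X$, $\tau\in\mathbb R^p$ and $r\ge0$, let

$$K_u(\tau,r)=\sum_{v\in X:\ 0<\|v-u\|\le r}e^{-\tau^\top y(v)}.$$

**Proposition 3.1.** *Whenever the integrals converge absolutely,*

$$\mathrm E\sum_{u\in X}f(u,y(u))K_u(\tau,r)=\Lambda(\tau)e^\beta\int_{\|h\|\le r}g(h)\int \mathrm Ef(u,z(u)+e)\,\rho(u)\,e^{(\theta-\tau)^\top z(u+h)}\,du\,dh. \tag{3.1}$$

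*In particular, with $K^*(r)=\Lambda(\theta)e^\beta K(r)$,*

$$\mathrm E\sum_{u\in X}f(u,y(u))\{K_u(\theta,r)-K^*(r)\}=0. \tag{3.2}$$

*Proof.* Average over the independent errors at $u$ and $v$, and apply (2.1)–(2.2). For $\tau=\theta$ the integral over $h$ factorizes, which gives (3.2). ∎

Thus, at the true parameter, the weighted number of neighbours of a point is uncorrelated with its mark. The unknown clustering and error law enter only through the constant $K^*(r)$, which centring removes.

### 3.2. Definition of the estimator

Fix any $R>0$ and a closed ball $\Theta\subset\mathbb R^p$. Let $W_n^-=(W_n)_{\ominus R}$, and let $\bar y_n$ be the mean of $y(u)$ over $X\cap W_n^-$. Put

$$U_n(\tau,r)=\frac1{|W_n^-|}\sum_{u\in X\cap W_n^-}(y(u)-\bar y_n)K_u(\tau,r).$$

The *neighbour estimator* $\tilde\theta_n$ is any measurable minimizer over $\tau\in\Theta$ of

$$\|U_n(\tau,\cdot)\|_R^2=\int_0^R\|U_n(\tau,r)\|^2\,dr .$$

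As $U_n$ is a step function of $r$, this criterion is a finite sum. The radius $R$ does not shrink with $n$.

### 3.3. Asymptotic results

#### 3.3.1. Conditions

The parameter, the covariate and the law of $X$ may depend on $n$. The function $g$, the error law and the constants may not.

1. $(\beta,\theta)$ stays in a compact subset of $\mathbb R\times\operatorname{int}\Theta$.
2. For every $s>0$, $\sup_n\langle e^{s\|z\|}\rangle_{W_n}<\infty$ and $\mathrm E\exp(s\|e\|)<\infty$.
3. For large $n$, the covariance matrix of $z(u)$ with $u$ uniform in $W_n$ is at least $c\,\mathrm{Id}$. Moreover,
$$\lim_{r\downarrow0}\limsup_n\sup_{\|h\|\le r}\langle\|z(\cdot+h)-z\|\rangle_{W_n^-}=0.$$
4. $K(r)>0$ for all $r>0$, and $\rho^{(k)}(u_1,\dots,u_k)\le C_k\prod_i\rho(u_i)$ for every $k$.
5. For some $\nu>d$ and every $j$, $\alpha_{j,\infty}(m)\le C_jm^{-\nu}$.

#### 3.3.2. Discussion of the conditions

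The conditions on $z$ hold for almost every realization of a measurable stationary ergodic field with all exponential moments and non-singular covariance. For the last part of condition 3, apply the ergodic theorem to

$$\omega_r(z)=\sup_{\|h\|\le r}\langle\|z(\cdot+h)-z\|\rangle_{[0,1]^d},$$

which decreases to zero with $r$ for every locally integrable $z$. Thus discontinuous fields, long-range dependent fields and the Gaussian model of [8] are all covered.

Conditions 4–5 hold for Poisson processes. They also hold for Cox processes driven by $\rho(u)Z(u)$, where $Z\ge0$ is a stationary field with mean one and all moments finite which satisfies the mixing bound in condition 5. The requirement $K(r)>0$ cannot be dropped, as Appendix B shows.

#### 3.3.3. Main result

With averages taken over $W_n^-$, let $\bar z_n=\langle z\rho\rangle/\langle\rho\rangle$ and $\mu_n=\bar z_n+\mathrm Ee$. Define

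$$M_n(r)=\Lambda(\theta)e^\beta\int_{\|h\|\le r}g(h)\langle(z-\bar z_n)\rho\,z(\cdot+h)^\top\rangle\,dh,\qquad H_n=\int_0^RM_n^\top M_n\,dr,$$

$$\zeta_n(u)=H_n^{-1}\int_0^RM_n(r)^\top(y(u)-\mu_n)\{K_u(\theta,r)-K^*(r)\}\,dr,$$

and $\Gamma_n=|W_n|^{-1}\operatorname{Var}\sum_{u\in X\cap W_n^-}\zeta_n(u)$.

**Theorem 3.2.** *Under conditions 1–5, the following hold.*

(a) *$\tilde\theta_n-\theta=O_P(|W_n|^{-1/2})$. If $d\ge2$ and the model does not depend on $n$, then $\tilde\theta_n\to\theta$ almost surely.*

(b) *For large $n$, $H_n\ge c\,\mathrm{Id}$ and $\Gamma_n$ is bounded. The law of $|W_n|^{1/2}(\tilde\theta_n-\theta)$ is within $o(1)$ of $\mathcal N(0,\Gamma_n)$ in $d_{BL}$.*

(c) *If $e=0$, then $\tilde\beta_n=\log\bigl(|W_n^-|^{-1}\sum_{u\in X\cap W_n^-}e^{-\tilde\theta_n^\top z(u)}\bigr)$ satisfies $\tilde\beta_n-\beta=O_P(|W_n|^{-1/2})$.*

## 4. Efficiency for Poisson processes

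In this section $X$ is Poisson, $e=0$, and $z$ takes values in $\mathbb M=[-1,1]^p$. Write $\vartheta=(\beta,\theta)$, $\tilde m=(1,m^\top)^\top$ for $m\in\mathbb M$, and $\rho_\vartheta(m)=\exp(\vartheta^\top\tilde m)$.

### 4.1. Estimating functions and information

Let $\mathcal Z$ be the space of measurable maps $z:\mathbb R^d\to\mathbb M$, modulo null sets, with the metric $\sum_{k\ge1}2^{-k}\langle\|z-z'\|\rangle_{[-k,k]^d}$. Let $G_n(z)$ be the law of $z(x+\cdot)$ for $x$ uniform in $W_n$.

Fix $\vartheta$ with $\theta\in\operatorname{int}\Theta$. Fix also a translation invariant law $G$ on $\mathcal Z$ under which $z(o)$ has non-singular covariance. Here $\mathrm E_Gf(z(o))$ means $\mathrm E_G\langle f(z)\rangle_{[0,1]^d}$.

We say that $(\vartheta_n,z_n)$ has *limit* $(\vartheta,G)$ if $\vartheta_n\to\vartheta$ and $G_n(z_n)\to G$ weakly. Periodic covariates and realizations of ergodic fields are examples. Since $\omega_r$ is bounded and continuous on $\mathcal Z$, such sequences satisfy conditions 1–5.

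For a dyadic cube $B=2^{-j}(i+[0,1)^d)$, where $j\ge0$ and $i\in\mathbb Z^d$, and for $\varphi\in C(\mathbb M)$, put

$$T_B(\varphi)=\frac1{|B|}\sum_{u\in X\cap B}\frac{\varphi(z(u))}{\rho_\vartheta(z(u))}.$$

Its mean is $\langle\varphi(z)\rangle_B$. Hence, for disjoint dyadic cubes $B_0,\dots,B_k$ with $k\ge0$,

$$\psi=\{T_{B_0}(1)-1\}\prod_{i=1}^kT_{B_i}(\varphi_i) \tag{4.1}$$

has mean zero whatever $z$ is. Let $\mathcal H$ be the linear span of these functions of $\vartheta$ and the data. Let $\psi(x)$ denote $\psi$ with its cubes translated by $x$. Define

$$d_\psi(z)=-\mathrm E_{\vartheta,z}\partial_\vartheta\psi,\qquad D(\psi)=\mathrm E_Gd_\psi,\qquad \Sigma(\psi,\psi')=\mathrm E_G\int \mathrm E_{\vartheta,z}[\psi\,\psi'(x)]\,dx.$$

For (4.1), $d_\psi(z)=\langle\tilde z\rangle_{B_0}\prod_i\langle\varphi_i(z)\rangle_{B_i}$. The *information* $I=I(\vartheta,G)$ is given by

$$t^\top It=\sup_{\psi\in\mathcal H}\{2t^\top D(\psi)-\Sigma(\psi,\psi)\},\qquad t\in\mathbb R^{p+1}. \tag{4.2}$$

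If $z$ were completely known, the Fisher information per unit volume would be

$$I_0=\mathrm E_G[\rho_\vartheta(z(o))\tilde z(o)\tilde z(o)^\top].$$

**Proposition 4.1.** *Formula (4.2) defines a matrix with $0<I\le I_0$. Let $\omega(\Delta)$ be the supremum of $\mathrm E_G\|z(h)-z(o)\|$ over $h\in[-2\Delta,2\Delta]^d$. For $\Delta=2^{-j}$,*

$$I\ge I_0-C\{e^\beta\omega(\Delta)+\Delta^{-d}\}\,\mathrm{Id}, \tag{4.3}$$

*where $C$ depends only on $\theta,p,d$. Consequently $I_0^{-1}I\to\mathrm{Id}$ as $\beta\to\infty$, for every fixed $\theta$ and $G$.*

### 4.2. The efficient estimator

Enumerate as $\psi_1,\psi_2,\dots$ the functions (4.1) whose $\varphi_i$ are monomials. Let $\psi^J=(\psi_1,\dots,\psi_J)^\top$, and let $b(o,r_J)$ contain all its cubes. With $x,x'$ ranging over $(W_n)_{\ominus r_J}$, put

$$\Psi_n(\vartheta)=\frac1{|W_n|}\int\psi^J(x)\,dx,\qquad \hat\Sigma_n(\vartheta)=\frac1{|W_n|}\iint_{\|x-x'\|\le2r_J}\psi^J(x)\psi^J(x')^\top dx\,dx'.$$

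These integrals involve $z$ only at the points of $X\cap W_n$. Starting from $\tilde\vartheta_n=(\tilde\beta_n,\tilde\theta_n)$, let

$$\hat D=-\partial_\vartheta\Psi_n(\tilde\vartheta_n),\qquad\hat\Sigma=\hat\Sigma_n(\tilde\vartheta_n),\qquad\hat A=\hat D^\top(\hat\Sigma+J^{-1}\mathrm{Id})^{-1},$$

$$\hat\vartheta_n=\tilde\vartheta_n+(\hat A\hat D)^{-1}\hat A\,\Psi_n(\tilde\vartheta_n),\qquad\hat\Omega_n=(\hat A\hat D)^{-1}\hat A\hat\Sigma\hat A^\top(\hat A\hat D)^{-1}.$$

Where these quantities are undefined, they are given arbitrary values. We take $J=J_n\to\infty$ slowly, as specified in (A.6). This sequence does not depend on $\vartheta$, $z$ or $G$.

### 4.3. Main result

For a loss $\ell$ and an estimator $\vartheta_n^*$ based on $\{(u,z(u)):u\in X\cap W_n\}$, define

$$\mathcal R_{n,\delta}(\vartheta_n^*)=\sup\bigl\{\mathrm E_{\vartheta',z}\,\ell\bigl(|W_n|^{1/2}(\vartheta^*_n-\vartheta')\bigr):\ \|\vartheta'-\vartheta\|\le\delta,\ d_{BL}(G_n(z),G)\le\delta\bigr\}.$$

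**Theorem 4.2.** (a) *For every sequence $(\vartheta_n,z_n)$ with limit $(\vartheta,G)$,*

$$|W_n|^{1/2}\hat\Omega_n^{-1/2}(\hat\vartheta_n-\vartheta_n)\xrightarrow{d}\mathcal N(0,\mathrm{Id}),\qquad\hat\Omega_n\le I^{-1}+o_P(1).$$

(b) *For every loss $\ell$,*

$$\lim_{\delta\downarrow0}\liminf_n\inf_{\vartheta_n^*}\mathcal R_{n,\delta}(\vartheta_n^*)=\lim_{\delta\downarrow0}\limsup_n\mathcal R_{n,\delta}(\hat\vartheta_n)=\mathrm E\,\ell(\mathcal N(0,I^{-1})).$$

*This remains true if the supremum is restricted to infinitely differentiable $z$ with bounded derivatives.*

For Poisson processes, the asymptotic covariances of the variational estimator [6] and of the maximum likelihood estimator are both proportional to $e^{-\beta}$. Their relative efficiency therefore does not change with the intensity. By Proposition 4.1, whenever the variational estimator of a contrast of $\theta$ is inefficient, $\hat\vartheta_n$ has smaller asymptotic variance for all large $\beta$, although it uses no derivatives.

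## Appendix A: Proofs

### A.1. Proof of Theorem 3.2

**Lemma A.1.** *Let $f(u)$ be a function of $u$ and of the marked points in $b(u,R)$, possibly depending on $n$, such that*

$$\|f(u)\|\le Ce^{s\|y(u)\|}\sum_{v\in X\cap b(u,R)}e^{s\|y(v)\|}.$$

*Then $F_n=\sum_{u\in X\cap W_n^-}f(u)$ satisfies $\mathrm E\|F_n\|+\|\operatorname{Var}F_n\|\le C'|W_n|$, where $C'$ depends on $f$ only through $C$ and $s$. Moreover, $|W_n|^{-1/2}(F_n-\mathrm EF_n)$ is within $o(1)$ in $d_{BL}$ of the normal law with the same covariance.*

*Proof.* Fix an integer $q$ with $\nu(1-2/q)>d$. For each of the $O(|W_n|)$ unit lattice cubes meeting $W_n^-$, let $Z_i$ be its contribution to $F_n$. Let $B_i$ be the part of $W_n$ within distance $R$ of that cube. Then

$$\|Z_i\|\le C\Bigl(\sum_{v\in X\cap B_i}e^{s\|y(v)\|}\Bigr)^2.$$

Expand the $q$th power and use (2.1), conditions 2 and 4, and Jensen's inequality. For some $s'$ this gives

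$$\mathrm E\|Z_i\|^q\le Cw_i,\qquad w_i=1+\int_{B_i}e^{s'\|z\|},\qquad\sum_iw_i\le C|W_n|.$$

The errors do not increase the mixing coefficients. Indeed, events in disjoint regions have the same covariance as their conditional probabilities given $X$, and these lie in $[0,1]$. By (R1), for any index set $\mathcal I$,

$$\Bigl\|\operatorname{Var}\sum_{i\in\mathcal I}Z_i\Bigr\|\le C\sum_{i,j\in\mathcal I}\frac{(w_iw_j)^{1/q}}{(1+\|i-j\|)^{\nu(1-2/q)}}\le C\sum_{i\in\mathcal I}w_i^{2/q}.$$

This proves the bounds. The terms with $w_i>\lambda$ have total variance at most $C\lambda^{2/q-1}|W_n|$. Replace them by zero, apply (R2), and let $\lambda\to\infty$. ∎

We prove the theorem in three steps. All averages are over $W_n^-$.

*Step 1: uniform approximation.* Let $U_n^0$ be $U_n$ with $\mu_n$ in place of $\bar y_n$. By (3.1), its mean is

$$m_n(\tau,r)=\Lambda(\tau)e^\beta\int_{\|h\|\le r}g(h)\langle(z-\bar z_n)\rho\,e^{(\theta-\tau)^\top z(\cdot+h)}\rangle\,dh.$$

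In particular, $m_n(\theta,r)=0$ and $\partial_\tau m_n(\theta,r)=-M_n(r)$. We have

$$U_n=U_n^0-(\bar y_n-\mu_n)\,|W_n^-|^{-1}\sum_uK_u.$$

Since $\langle\rho\rangle\ge c$ by Jensen's inequality, Lemma A.1 gives $\bar y_n-\mu_n=O_P(|W_n|^{-1/2})$. The lemma also applies to all $\tau$-derivatives of $\sum_uK_u$ and $U_n^0$, uniformly in $(\tau,r)$. Sobolev's inequality

$$\sup_\Theta\|F\|_R^2\le C\sum_{|\alpha|\le p}\int_\Theta\|\partial^\alpha F\|_R^2\,d\tau$$

then yields

$$\varepsilon_n:=\max_{|\alpha|\le2}\sup_{\tau\in\Theta}\|\partial_\tau^\alpha(U_n-m_n)(\tau,\cdot)\|_R=O_P(|W_n|^{-1/2}). \tag{A.1}$$

All the centred averages used here have mean square $O(n^{-d})$. If $d\ge2$ and the model is fixed, the Borel–Cantelli lemma gives $\varepsilon_n\to0$ almost surely.

*Step 2: identification.* Put $t=\theta-\tau$ and $F(h)=\langle t^\top(z-\bar z_n)\rho\,e^{t^\top z(\cdot+h)}\rangle$. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average over pairs $(u,v)$, and let $\eta=t^\top(z(u)-z(v))$. Then

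$$F(0)=\frac{\langle\!\langle\rho(u)\rho(v)\,\eta\,(e^{t^\top z(u)}-e^{t^\top z(v)})\rangle\!\rangle}{2\langle\rho\rangle}\ge c\langle\!\langle\eta^2w\rangle\!\rangle,$$

where $w=e^{-s\|z(u)\|-s\|z(v)\|}$ for a suitable $s$. By Cauchy–Schwarz and conditions 2–3,

$$\langle\!\langle\eta^2w\rangle\!\rangle\ge\frac{\langle\!\langle\eta^2\rangle\!\rangle^2}{\langle\!\langle\eta^2/w\rangle\!\rangle}\ge c\|t\|^2.$$

The mean value theorem, Cauchy–Schwarz and condition 2 also give

$$|F(h)-F(0)|\le C\|t\|^2\langle\|z(\cdot+h)-z\|\rangle^{1/2}.$$

Hence there is $r_0\in(0,R]$ such that $F(h)\ge c\|t\|^2$ for $\|h\|\le r_0$ and all large $n$. So $t^\top m_n(\tau,r)\ge cK(r)\|t\|^2$ for $r\le r_0$. Since $K>0$,

$$\|m_n(\tau,\cdot)\|_R\ge c\|\tau-\theta\|,\qquad\tau\in\Theta. \tag{A.2}$$

Letting $\tau\to\theta$ shows that $H_n\ge c\,\mathrm{Id}$.

*Step 3: conclusion.* By minimality and (A.2),

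$$c\|\tilde\theta_n-\theta\|\le\|m_n(\tilde\theta_n,\cdot)\|_R\le\|U_n(\theta,\cdot)\|_R+\varepsilon_n\le2\varepsilon_n,$$

which proves (a).

With probability tending to one, $\tilde\theta_n$ is interior, so $\int_0^R(\partial_\tau U_n)^\top U_n\,dr=0$ there. The first two derivatives of $m_n$ are bounded. Taylor's formula and (A.1) therefore give

$$H_n(\tilde\theta_n-\theta)=\int_0^RM_n(r)^\top U_n(\theta,r)\,dr+O_P(|W_n|^{-1}).$$

Since $\sum_u(y(u)-\bar y_n)=0$, we have

$$|W_n^-|\,U_n(\theta,r)=\sum_u(y(u)-\mu_n)(K_u-K^*)-(\bar y_n-\mu_n)\sum_u(K_u-K^*).$$

Both sums are centred by (3.2), so the last product is $O_P(1)$ in the norm $\|\cdot\|_R$. Thus

$$\tilde\theta_n-\theta=|W_n^-|^{-1}\sum_u\zeta_n(u)+O_P(|W_n|^{-1}),$$

and Lemma A.1 gives (b).

Finally, the average in (c), evaluated at $\theta$, has mean $e^\beta$ and variance $O(|W_n|^{-1})$. Its derivative is $O_P(1)$ uniformly on $\Theta$. So (c) follows from (a). ∎

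### A.2. Proof of Proposition 4.1

Campbell's formula expresses $d_\psi(z)$ and $\mathrm E_{\vartheta,z}[\psi\psi'(x)]$ as polynomials in integrals of continuous functions of $z(u)$ over boxes. These quantities are bounded and continuous in $z$, and locally Lipschitz in $\vartheta$ uniformly in $z$. The second vanishes for large $x$.

Consequently, along sequences with limit $(\vartheta,G)$, and with integrals taken over $(W_n)_{\ominus r_n}$ for any $r_n=o(n)$,

$$-\frac{\mathrm E\,\partial_\vartheta\int\psi(x)dx}{|W_n|}\to D(\psi),\qquad\frac{\mathrm E[\int\psi(x)dx\int\psi'(x)dx]}{|W_n|}\to\Sigma(\psi,\psi'). \tag{A.3}$$

The same limits hold when $z$ is random with law $G$. In particular, $\Sigma$ is symmetric and positive semi-definite.

Let $S_W=\sum_{u\in X\cap W}\tilde z(u)-\int_W\tilde z\rho$ be the score with known $z$. Differentiating $\mathrm E_{\vartheta,z}\psi=0$ gives $d_\psi(z)=\mathrm E_{\vartheta,z}[\psi S_W]$ whenever $W$ contains the cubes of $\psi$. By Cauchy–Schwarz and (A.3),

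$$(t^\top D(\psi))^2\le t^\top I_0t\;\Sigma(\psi,\psi).$$

So $t^\top D$ is a bounded linear functional on $(\mathcal H,\Sigma)$, and (4.2) is its squared norm. This is a quadratic form in $t$, bounded by $t^\top I_0t$.

**Lemma A.2.** *If the cubes of $\psi$ lie in a box $Q$, then $\Sigma(\psi,\psi)\le|Q|\,\mathrm E_G\mathrm E_{\vartheta,z}\psi^2$.*

*Proof.* Let a large box $W$ be tiled by $k$ translates $Q+x_j$. Then $\int_W\psi(x)dx=\int_Q\sum_j\psi(x+x_j)dx$. For fixed $x$ and $z$, the summands are independent and centred. Jensen's inequality bounds the second moment by $|Q|^2k\,\mathrm E_G\mathrm E_{\vartheta,z}\psi^2$. Divide by $|W|=k|Q|$ and let $W$ grow. ∎

Now let $\|t\|=1$ and $\varphi(m)=\rho_\vartheta(m)t^\top\tilde m$. For two dyadic cubes $B,B'$ of side $\Delta$ sharing a face, take

$$\psi=\tfrac12\{(T_B(1)-1)T_{B'}(\varphi)+(T_{B'}(1)-1)T_B(\varphi)\}.$$

Then $t^\top D(\psi)=t^\top I_0t+O(e^\beta\omega(\Delta))$. Continuity of translation in $L^1$ and dominated convergence give $\omega(\Delta)\to0$. So $t^\top D(\psi)>0$ for small $\Delta$, and hence $I>0$.

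Replace $T_B(\varphi)$ and $T_{B'}(\varphi)$ in $\psi$ by their means given $z$. The resulting variable has second moment

$$\frac1{4\Delta^{d}}\mathrm E_G\bigl[\langle1/\rho\rangle_B\langle\varphi\rangle_{B'}^2+\langle1/\rho\rangle_{B'}\langle\varphi\rangle_B^2\bigr]=\frac{t^\top I_0t+O(e^\beta\omega(\Delta))}{2\Delta^d}.$$

The remainder is orthogonal to it and has second moment $O(\Delta^{-2d})$. Lemma A.2 with $Q=B\cup B'$ gives

$$\Sigma(\psi,\psi)\le t^\top I_0t+O(e^\beta\omega(\Delta)+\Delta^{-d}),$$

and (4.3) follows. Finally, $e^{-\beta}I_0$ is a fixed positive definite matrix. Let $\beta\to\infty$ and then $\Delta\to0$. ∎

### A.3. Proof of Theorem 4.2(a)

At the true parameter, put $D_n=-\mathrm E\,\partial_\vartheta\Psi_n$ and $\Sigma_n=|W_n|\operatorname{Var}\Psi_n=\mathrm E\hat\Sigma_n$.

The vector $\psi^J(x)$ and its derivatives are bounded by polynomials in the number of points in $b(x,r_J)$. They are independent at distances exceeding $2r_J$. So there are constants $C_J\ge\max(1,r_J)$ such that, for all $n$, all $z\in\mathcal Z$ and all true parameters with $\|\vartheta\|\le J$,

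$$\|D_n\|+\|\Sigma_n\|+\mathrm E\sup_{\|\vartheta'-\vartheta\|\le1}\bigl(\|\partial^2\Psi_n(\vartheta')\|+\|\partial\hat\Sigma_n(\vartheta')\|\bigr)\le C_J, \tag{A.4}$$

$$\mathrm E\|\partial\Psi_n(\vartheta)+D_n\|^2+\mathrm E\|\hat\Sigma_n(\vartheta)-\Sigma_n\|^2\le C_J/|W_n|. \tag{A.5}$$

Let $\eta_J(n)$ be the supremum, over the same $z$ and $\vartheta$, of the $d_{BL}$ distance between the law of $|W_n|^{1/2}\Psi_n(\vartheta)$ and $\mathcal N(0,\Sigma_n)$. Applying (R2) along arbitrary sequences shows that $\eta_J(n)\to0$ for fixed $J$. Choose $J_n\to\infty$ so slowly that, for large $n$,

$$J_nC_{J_n}\le\log n\qquad\text{and}\qquad J_nC_{J_n}\eta_{J_n}(n)\to0. \tag{A.6}$$

Now take a sequence with limit $(\vartheta,G)$. Put $A_n=D_n^\top(\Sigma_n+J_n^{-1}\mathrm{Id})^{-1}$ and $I_n=A_nD_n$. Then $\|A_n\|\le J_nC_{J_n}$, and

$$t^\top I_nt=\max_{a\in\mathbb R^{J_n}}\{2a^\top D_nt-a^\top\Sigma_na-\|a\|^2/J_n\}.$$

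Insert a fixed, finitely supported $a$ and use (A.3). The forms $D$ and $\Sigma$ are continuous in each $\varphi_i$ for the supremum norm. So by Weierstrass' theorem the supremum in (4.2) may be taken over the span of the $\psi_j$. It follows that $I_n\ge I-o(1)$.

By Theorem 3.2 and (A.4)–(A.6), the differences $\hat D-D_n$, $\hat\Sigma-\Sigma_n$ and $\hat A-A_n$ are $O_P(|W_n|^{-1/2}\log^Cn)$. Also,

$$\Psi_n(\tilde\vartheta_n)=\Psi_n(\vartheta_n)-\hat D(\tilde\vartheta_n-\vartheta_n)+O_P(|W_n|^{-1}\log n).$$

Therefore

$$|W_n|^{1/2}(\hat\vartheta_n-\vartheta_n)=I_n^{-1}A_n|W_n|^{1/2}\Psi_n(\vartheta_n)+o_P(1).$$

By (A.6), the law of the leading term is within $o(1)$ of $\mathcal N(0,\Omega_n)$, where

$$\Omega_n=I_n^{-1}A_n\Sigma_nA_n^\top I_n^{-1}\le I_n^{-1}\le I^{-1}+o(1).$$

The covariance of the leading term with $|W_n|^{-1/2}S_{W_n}$ is $I_n^{-1}A_nD_n=\mathrm{Id}$. Cauchy–Schwarz therefore gives $\Omega_n\ge c\,\mathrm{Id}$. Since $\hat\Omega_n-\Omega_n\to0$ in probability, (a) follows. ∎

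### A.4. Proof of Theorem 4.2(b)

The preceding proof applies along subsequences. By Anderson's lemma, the limiting risk of $\hat\vartheta_n$ along any sequence with limit $(\vartheta,G)$ is at most $\mathrm E\ell(\mathcal N(0,I^{-1}))$. Choosing nearly worst cases with $\delta_k\to0$ and $n_k\to\infty$ gives the upper bound in (b).

For the lower bound, fix $\delta>0$. We construct a parametric family of random covariates, close to $G$, whose information exceeds $I$ by arbitrarily little. Constants below depend only on $\vartheta,p,d$.

*Step 1: a finite model.* Let $Q=[0,L)^d$ with $L$ an integer, and divide it into dyadic cells $B_i$ of side $\Delta$. Let $\mathcal A=\mathbb M\cap\Delta\mathbb Z^p$, and let $\varphi_a$, $a\in\mathcal A$, be the multilinear hat functions of this grid. They are non-negative, sum to one, and vanish unless $\|m-a\|_\infty\le\Delta$.

We lower the intercept slightly. Put $\gamma=\|\theta\|_1+\max_{\mathbb M}\rho_\vartheta$ and

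$$\vartheta^\circ=(\beta-\gamma\Delta,\theta),\qquad\lambda_a=\Delta^d\rho_{\vartheta^\circ}(a),\qquad\pi_a=1-e^{-\lambda_a}.$$

Since $e^\lambda-1\le\lambda e^\lambda$, the choice of $\gamma$ ensures that

$$e^{\lambda_a}-1\le\Delta^d\rho_\vartheta(m)\qquad\text{whenever }\varphi_a(m)>0. \tag{A.7}$$

Draw $z$ from $G$. Given $z$, draw independent labels $\xi_i\in\mathcal A$ with probabilities $\kappa_i(a)=\langle\varphi_a(z)\rangle_{B_i}$. Let $q$ be the law of $\xi=(\xi_i)$. For $\varepsilon\in(0,1)$, let $q^\varepsilon$ be the mixture of $q$ and the uniform law, with weights $1-\varepsilon$ and $\varepsilon$.

Let $z_\xi$ equal $\xi_i$ on $B_i$. Let $Y$ be the marked Poisson pattern in $Q$ with covariate $z_\xi$ and parameter $\vartheta^\circ$, and let $N_i$ be its cell counts. Put $O_i=\xi_i$ if $N_i\ge1$, and $O_i=\emptyset$ otherwise. The score with known labels is $S=\sum_i\tilde\xi_i(N_i-\lambda_{\xi_i})$.

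*Step 2: the least favourable direction.* For a function $b(\xi)\in\mathbb R^{p+1}$ with mean zero under $q^\varepsilon$, consider the family with parameter $\vartheta^\circ+t$ and label law $q^\varepsilon(1+t^\top b)$. The score of $Y$ at $t=0$ is $\mathrm E[S+b\mid Y]$. Given $O$, the pattern $Y$ is independent of $\xi$. So this score is the orthogonal sum

$$\mathrm E[S+b\mid O]+S',\qquad S'=\sum_{i:N_i\ge1}\tilde\xi_i\,(N_i-\lambda_{\xi_i}/\pi_{\xi_i}).$$

The second part is small:

$$\mathrm E\|S'\|^2\le C\sum_i\mathrm E[N_i(N_i-1)]\le C|Q|\Delta^d.$$

Let $\mathcal U$ be the space of functions $f(O)$ with $\mathrm E[f\mid\xi]=0$ for every $\xi$. Since $q^\varepsilon$ has full support, the orthogonal complement of $\mathcal U$ in the finite-dimensional space $L^2(O)$ consists of the functions $\mathrm E[b(\xi)\mid O]$.

We can thus choose $b$ so that $\mathrm E[S+b\mid O]$ is the coordinatewise projection of $\mathrm E[S\mid O]$ on $\mathcal U$. This $b$ has mean zero. The Fisher information $I^\sharp$ of $Y$ then satisfies

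$$t^\top I^\sharp t\le\max_{f\in\mathcal U}\mathrm E_{q^\varepsilon}[2f\,t^\top S-f^2]+C|Q|\Delta^d\|t\|^2. \tag{A.8}$$

*Step 3: each $f\in\mathcal U$ corresponds to an element of $\mathcal H$.* Put $V_i(a)=\mathbf 1(O_i=a)/\pi_a$. The possible values of the vector $V_i$ form an affine basis of $\mathbb R^{\mathcal A}$. So $f=P(V)$ for a polynomial $P(w)$ which is affine in each vector $w_i$.

Given $\xi$, the $V_i$ are independent and their means are the unit vectors indexed by $\xi_i$. Thus $P$ vanishes at every tuple of unit vectors.

Expand $P$ using, for each $i$, the basis of affine functions formed by $w_i(a)$, $a\in\mathcal A$, and $\sum_aw_i(a)-1$. At tuples of unit vectors, the products containing a factor of the last kind vanish, while the other products are the indicators of the individual tuples. So only the former occur in $P$.

Put $T_i(a)=T_{B_i}(\varphi_a)$, computed in the original model $(\vartheta,z)$. Since $\sum_aT_i(a)=T_{B_i}(1)$, we conclude that

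$$\psi=P(T)\in\mathcal H.$$

*Step 4: comparison of the two models.* Use the label law $q$ and condition on the field $z$ which generated the labels. The vectors $T_i$ are independent, as are the $V_i$, and both $T_i$ and $V_i$ have mean $\kappa_i$. Any probability vector $\kappa$ satisfies $\kappa\kappa^\top\le\operatorname{diag}\kappa$. Applying this to $(\varphi_a)_a$ and to $\kappa_i$, and using (A.7), gives

$$\operatorname{Var}T_i\le\operatorname{diag}\frac{\langle\varphi_a/\rho_\vartheta\rangle_{B_i}}{\Delta^d}\le\operatorname{diag}\frac{\kappa_i(a)}{e^{\lambda_a}-1}\le\operatorname{diag}\frac{\kappa_i(a)}{\pi_a}-\kappa_i\kappa_i^\top=\operatorname{Var}V_i. \tag{A.9}$$

The second moment of $P(T)$ is a quadratic form in the coefficients of $P$. Its matrix is the tensor product of the second moment matrices of the vectors $(1,T_i)$, and likewise for $P(V)$. Tensor products preserve the order of positive semi-definite matrices. Hence

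$$\mathrm E[\psi^2\mid z]\le \mathrm E[f^2\mid z]. \tag{A.10}$$

Next we compare the slopes. Write $P_{ia}=\partial P/\partial w_i(a)$, evaluated at $\kappa$. Independence gives

$$\mathrm E[fS\mid z]=\sum_{i,a}P_{ia}\kappa_i(a)\frac{\lambda_a}{e^{\lambda_a}-1}\tilde a,\qquad d_\psi(z)=\sum_{i,a}P_{ia}\langle\varphi_a(z)\tilde z\rangle_{B_i}.$$

The two vectors differ by at most $C\Delta\sum_{i,a}|P_{ia}|\kappa_i(a)$.

In the expansion of $P(V)$ about $\kappa$, terms involving different sets of cells are orthogonal. Keeping only the linear terms and using (A.9), we get

$$\mathrm E[f^2\mid z]\ge c\Delta^{-d}\sum_{i,a}P_{ia}^2\kappa_i(a).$$

Since $\sum_{i,a}\Delta^d\kappa_i(a)=|Q|$, Cauchy–Schwarz yields, with $\sigma^2=\mathrm E_qf^2$,

$$\|\mathrm E_q[fS]-D(\psi)\|\le C\Delta|Q|^{1/2}\sigma.$$

On the other hand, (4.2), Lemma A.2 and (A.10) give $(t^\top D(\psi))^2\le t^\top It\,|Q|\sigma^2$. Combining these bounds and maximizing over $\sigma$,

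$$\mathrm E_q[2f\,t^\top S-f^2]\le|Q|\{(t^\top It)^{1/2}+C\Delta\|t\|\}^2.$$

Under uniform labels, the same expectation is at most $\mathrm E(t^\top S)^2\le C|Q|\|t\|^2$. Inserting both bounds in (A.8), we obtain

$$I^\sharp\le|Q|\{I+C(\Delta+\varepsilon)\mathrm{Id}\}. \tag{A.11}$$

*Step 5: smoothing.* Let $\chi$ be smooth, $\Delta\mathbb Z^d$-periodic and $[0,1]$-valued. Suppose that it vanishes near the faces of the cells and equals one outside a set of relative volume $\eta$. Replace $z_\xi$ by $\chi z_\xi$, keeping $b$ fixed, and let $Y^\chi$ and $S^\chi$ be the new data and the new known-label score.

Couple the two patterns so that they coincide on $\{\chi=1\}$. As $\eta\to0$, we have $P(Y^\chi\ne Y)\to0$ and $S^\chi\to S$ in $L^2$. For $Z=t^\top(S+b-\mathrm E[S+b\mid Y])$,

$$\mathrm E\bigl|\mathrm E[Z\mid Y^\chi]\bigr|=\sup_{|\phi|\le1}\mathrm E[Z\{\phi(Y^\chi)-\phi(Y)\}]\le2\,\mathrm E[|Z|;\,Y^\chi\ne Y]\to0.$$

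Since $Z\in L^4$, this convergence also holds in $L^2$. Conditional expectation is a contraction, so

$$\|\mathrm E[t^\top(S^\chi+b)\mid Y^\chi]\|_2\le(t^\top I^\sharp t)^{1/2}+o(1).$$

Thus, for small $\eta$, the information of $Y^\chi$ also satisfies (A.11), with a larger $C$.

*Step 6: conclusion.* Tile $\mathbb R^d$ by translates of $Q$, with independent label vectors of law $q^\varepsilon(1+t^\top b)$. Use the covariate $\chi z_\xi$, which is smooth with bounded derivatives, and the parameter $\vartheta^\circ+t$.

Give the statistician the data in all blocks meeting $W_n$. Add an independent $\mathcal N((\varepsilon|Q|)^{1/2}t,\mathrm{Id})$ vector for each block, which makes the information non-singular. These additions can only decrease the minimax risk.

The observations are i.i.d. over $(1+o(1))|W_n|/|Q|$ blocks. The experiments are therefore locally asymptotically normal with rate $|W_n|^{1/2}$ and information at most $I+C(\Delta+\varepsilon)\mathrm{Id}$.

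For $t=s|W_n|^{-1/2}$, the law of large numbers gives $G_n(\chi z_\xi)\to G'$ in probability. Here $G'$ is the law of the field with $t=0$, shifted uniformly over $Q$. Couple the labels in $Q$ with the field $z$ of Step 1. After the common shift, the expected average distance between $z$ and $\chi z_\xi$ on $[-k,k]^d$ is at most

$$C\{k/L+\varepsilon+\eta+\Delta+\omega(\Delta)\}.$$

Hence $d_{BL}(G',G)\le\delta/2$ if $L$ is large and $\Delta,\varepsilon,\eta$ are small. We may also assume $\gamma\Delta\le\delta/2$.

Since $\ell$ is bounded, the risk of any estimator in this family is at most $\mathcal R_{n,\delta}+o(1)$ for each fixed $s$. By (R3),

$$\liminf_n\inf_{\vartheta_n^*}\mathcal R_{n,\delta}(\vartheta_n^*)\ge \mathrm E\,\ell\bigl(\mathcal N(0,\{I+C(\Delta+\varepsilon)\mathrm{Id}\}^{-1})\bigr).$$

Letting $\Delta,\varepsilon\to0$ completes the proof. ∎

## Appendix B: Two examples

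In both examples $p=1$, $e=0$, and $z$ takes independent values $\pm1$ on the cubes of a unit grid.

**A hard core can destroy identifiability.** Let $X_0$ be a stationary Matérn hard-core process, independent of $z$, with intensity $\lambda$ and hard-core distance greater than $\sqrt d$. For $\theta\in[-1,1]$ and a small fixed $a>0$, take

$$P(z=1)=\frac{e^{-\theta}}{2\cosh\theta},\qquad e^\beta=a\cosh\theta.$$

Obtain $X$ by retaining each $u\in X_0$ independently with probability $\rho(u)/\lambda$. For almost every $z$, conditions 1–5 hold, except that $K(r)=0$ for small $r$.

Distinct points of $X_0$ lie in distinct cubes. After averaging over $z$, each point is therefore independently retained with mark $+1$, or with mark $-1$, each with probability $a/(2\lambda)$. The law of the data does not depend on $\theta$. So no estimator is consistent for almost every $z$ at two different values of $\theta$.

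**The information can differ from $I_0$.** Let $X$ be Poisson, and let $G$ be the law of the field with the grid shifted uniformly. In the Cauchy–Schwarz argument of Section A.2, replace $S_W$ by its conditional expectation given the data and the position of the grid. This changes the contribution of the empty cubes only, and gives

$$I\le I_0-P(\text{a cube is empty})\operatorname{Var}(\rho\tilde z\mid\text{the cube is empty}).$$

The subtracted matrix is non-zero. In this example, the missing covariate values therefore cost information at every finite intensity.
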